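# A short proof of the character formula for the alternating Hecke algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mathas and Neves computed the characters of the alternating Hecke algebra that are indexed by self-conjugate partitions. We give a short, self-contained proof of their formula, for all compositions and over every field they allow. Each cycle of a permutation acts on an exterior algebra, and one partial fraction expansion shows that it acts as multiplication by a generator or as zero. The vanishing, the value and the sign all follow at once.

## 1. The theorem

We use the conventions of [MN]. Let $\mathbb F$ be a field, $q\in\mathbb F^\times$ and $\xi=q-q^{-1}$. For $k\in\mathbb Z$, let $[k]\in\mathbb F$ be the value of the Laurent polynomial $(q^{2k}-1)/(q-q^{-1})$, and put $\langle k\rangle=q^{-k}[k]$. Then

$$
\langle -k\rangle=-\langle k\rangle,\qquad 1+\xi[a]=q^{2a},\qquad [a]-[b]=q^{a+b}\langle a-b\rangle. \tag{1}
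$$

Fix $n\ge1$. Assume that $[1],\dots,[n]$ are nonzero, and fix square roots $\sqrt{-1},\sqrt{[1]},\dots,\sqrt{[n]}$ in $\mathbb F$. Write $q^{1/2}=\sqrt{[1]}$. For $2\le k<n$ put

$$
\alpha_k=-\alpha_{-k}=\frac{\sqrt{-1}\sqrt{[k+1]}\sqrt{[k-1]}}{[k]}.
$$

For a partition $\lambda$ of $n$, the Specht module $S(\lambda)$ of the Hecke algebra of $\mathfrak S_n$ has a basis $v_t$ indexed by the standard tableaux of shape $\lambda$. Let $c_t(i)$ be the *content* (column minus row) of the box containing $i$. The generators act on the right by the seminormal form

$$
v_tT_i=-\frac1{[\rho]}\,v_t+\alpha_\rho\,v_{ts_i},\qquad \rho=c_t(i)-c_t(i+1). \tag{2}
$$

Here $ts_i$ is $t$ with $i$ and $i+1$ swapped, and the second term is omitted if $ts_i$ is not standard.

Suppose that $\lambda$ is self-conjugate, with diagonal hook lengths $h_1>\dots>h_d$. Define $\tau$ on $S(\lambda)$ by $v_t\tau=v_{t'}$, where $t'$ is the transposed tableau, and put

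$$
f_\lambda(x)=\operatorname{tr}\big(x\tau\mid S(\lambda)\big).
$$

On the alternating Hecke algebra, $f_\lambda$ is the difference of the characters of the two halves of $S(\lambda)$; see Section 5.

A composition $\kappa=(\kappa_1,\dots,\kappa_r)$ of $n$ cuts $1,\dots,n$ into consecutive *blocks* of sizes $\kappa_1,\dots,\kappa_r$. Let $T_\kappa$ be the product, in increasing order, of those $T_i$ for which $i$ and $i+1$ lie in the same block. Let $T_\kappa^{\rm rev}$ be the same product in decreasing order. Put

$$
\epsilon_\kappa=(-1)^{\#\{i<j\,:\,\kappa_i<\kappa_j\}},\qquad
C_\lambda=(\sqrt{-1})^{(n-d)/2}\,q^{-n/2}\prod_{i=1}^d\sqrt{[h_i]}.
$$

**Theorem** (Mathas–Neves [MN, Theorem 5.1]). *For every self-conjugate partition $\lambda$ of $n$ and every composition $\kappa$ of $n$,*

$$
f_\lambda(T_\kappa)=\begin{cases}\epsilon_\kappa C_\lambda&\text{if $\kappa$ is a rearrangement of }(h_1,\dots,h_d),\\ 0&\text{otherwise.}\end{cases}
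$$

*The same formula holds for $T_\kappa^{\rm rev}$, with $-\sqrt{-1}$ in place of $\sqrt{-1}$ in $C_\lambda$.*

**The sign.** The formula in [MN] is printed with $-\sqrt{-1}$ and concerns $T_{w_\kappa}$, where $w_\kappa=(1,2,\dots,\kappa_1)\cdots$. If permutations are composed from left to right, then $T_{w_\kappa}=T_\kappa^{\rm rev}$, and our second assertion is exactly the printed formula. However, [MN, §5] calculates with the increasing word, for which the correct sign is $+\sqrt{-1}$. For example, (2) gives

$$
f_{(2,1)}(T_1T_2)=(q+q^{-1})\alpha_2=\sqrt{-1}\,q^{-3/2}\sqrt{[3]}.
$$

We prove both versions.

### Earlier work, and what is new

For the alternating groups the formula is due to Frobenius [F]. Headley [H] derived it from Young's orthogonal form. The only proof I know for general $q$ is that of [MN, §5], which extends Headley's method. After expanding the trace over "transposable" tableaux, that proof uses:

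- separate vanishing arguments for too many odd cycles, too few cycles, and even cycles;
- equivalence classes of tableaux, defined by two sign sequences, and a bijection from each class to the linear extensions of a poset;
- Greene's rational function identity [G], which is quoted;
- a classification of the symmetric coverings of $\lambda$ by strips;
- a further summation over the classes, and a separate computation of the sign.

The new contribution here is the proof. All five items are replaced by one operator identity, Lemma 2, which is proved from scratch. There are no cases according to $\lambda$ or $\kappa$. The proof of the theorem uses only the matrices (2) and partial fractions. In particular, it uses neither Greene's identity nor Frobenius's formula, and it applies unchanged when $q^2=1$ and in positive characteristic.

The initial expansion over tableaux is the one in [H] and [MN], and is reproved in Lemma 1. Encoding diagrams by exterior monomials is the standard fermionic formalism. The connection between Frobenius's formula and an exterior algebra goes back to Kostant [K].

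## 2. The trace as a product of operators

Let $N=\lfloor(n-1)/2\rfloor$. A *label* is an integer $a$ with $|a|\le N$. By (1), distinct labels $a$ give distinct elements $[a]$ of $\mathbb F$.

Let $\Lambda$ be the exterior algebra over $\mathbb F$ on $e_0,\dots,e_N$. For each label $a$, define a linear operator $B_a$ acting on the right of $\Lambda$:

- $B_0$ is right multiplication by $e_0$.
- For $a\ne0$ and $b=|a|$, the operator $B_a$ kills monomials not containing $e_{b-1}$. In the other monomials it replaces $e_{b-1}$, in place, by $\beta_ae_b$, where $\beta_a=\langle 2b-1\rangle/\langle 2a\rangle$.

Clearly $B_a^2=0$. Give $e_m$ *weight* $2m+1$. Then $B_0$ raises weight by $1$, and every other $B_a$ raises it by $2$. Define

$$
P=\sum_{s\ge1}\ \sum_{a_1,\dots,a_s}\Bigg(\prod_{j=1}^{s-1}\frac{-1}{[a_j-a_{j+1}]}\Bigg)B_{a_1}\cdots B_{a_s}, \tag{3}
$$

where the inner sum is over sequences of labels with $a_j\ne a_{j+1}$ for all $j$. Only finitely many terms are nonzero, because weights in $\Lambda$ are bounded. Let $P_k$ be the part of $P$ that raises weight by $k$.

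A self-conjugate partition $\mu$ of size at most $n$ is determined by the arm lengths $m_i=\mu_i-i$ of its diagonal boxes. They satisfy $N\ge m_1>\dots>m_l\ge0$, and the diagonal hook lengths are $2m_i+1$. Put

$$
E_\mu=\frac{e_{m_1}}{g_{m_1}}\cdots\frac{e_{m_l}}{g_{m_l}},\qquad\text{where}\quad g_m=\Big(\frac{\sqrt{-1}}{q}\Big)^{m}\frac{\sqrt{[2m+1]}}{\sqrt{[1]}}.
$$

In particular $E_\varnothing=1$. These scalars are chosen so that

$$
g_0=1,\qquad \beta_a\,g_{|a|}/g_{|a|-1}=\alpha_{2a}\quad(a\neq0). \tag{4}
$$

**Lemma 1.** *For every composition $\kappa$ of $n$,*

$$
\sum_{\lambda=\lambda',\ |\lambda|=n} f_\lambda(T_\kappa)\,E_\lambda=1\cdot P_{\kappa_1}\cdots P_{\kappa_r}.
$$

*Proof.* The trace $f_\lambda(T_\kappa)$ is the sum over $t$ of the coefficient of $v_{t'}$ in $v_tT_\kappa$. When we expand by (2), each factor $T_i$ either keeps the current tableau or swaps $i$ and $i+1$. Let $I$ be the set of indices at which we swap.

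The maximal runs of consecutive integers in $I$ produce disjoint cycles on the entries, a run of length $k$ producing a $(k+1)$-cycle. But the permutation taking $t$ to $t'$ is the involution that exchanges the entries of mirror-image boxes. So we reach $t'$ exactly when the pairs $\{i,i+1\}$, $i\in I$, are disjoint, each occupies two mirror-image boxes, and all other entries are on the diagonal. In particular $t$ determines $I$. Such swaps preserve standardness, since mirror-image boxes share no row or column.

The contributing tableaux are therefore those built from the empty diagram, through self-conjugate diagrams, by *steps* of two kinds. A step either puts the next entry in a diagonal box, or puts the next two entries, which must lie in one block of $\kappa$, in mirror-image boxes. Label each step by the content of its first entry. The labels determine the tableau, and the factors $T_i$ of $T_\kappa$ contribute as follows.

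- Suppose $i,i+1$ form a step with label $a$. When $T_i$ acts they have not yet moved, so their contents are $a,-a$. The contribution is $\alpha_{2a}$.
- Suppose $i$ ends a step with label $a$, and $i+1$ begins a step with label $a'$. When $T_i$ acts, the earlier step has been reflected and the later one has not. So $i,i+1$ have contents $a,a'$, which differ by standardness. The contribution is $-1/[a-a']$.

Now consider the effect of a step on the arm lengths of a diagram $\mu$. A step with label $0$ appends the arm length $0$, and is possible exactly when $0$ is absent. A step with label $a\ne0$ replaces $|a|-1$ by $|a|$, and is possible exactly when $|a|-1$ is present and $|a|$ is absent. Neither step disturbs the decreasing order.

Hence $E_\mu B_a=0$ if the step is impossible. If the step produces $\nu$, then by (4) $E_\mu B_a$ equals $E_\nu$ for $a=0$, and $\alpha_{2a}E_\nu$ for $a\neq0$. Thus the operators in (3) supply the contributions of the first kind, and the scalars in (3) supply those of the second kind. Summing over all ways to add a block of size $k$ is therefore the same as applying $P_k$. ∎

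## 3. The operator identity

**Lemma 2.** *For all $\omega\in\Lambda$, we have $\omega P=\omega\,(e_0+e_1+\dots+e_N)$.*

We construct a rational function whose residue at $[a]$ is the sum of the terms of $\omega P$ ending in $B_a$. The sum of its residues can then be read off at infinity.

*Proof.* We may assume that $\omega=e_{m_1}\cdots e_{m_l}$ is a monomial. Extend scalars to $\mathbb F(z)$, and call an element *regular* at a point if none of its coefficients has a pole there. Put

$$
K_a=\frac{1+\xi z}{z-[a]},\qquad \delta_j=\frac{1+\xi z}{(z-[j])(z-[-j])},
$$

$$
u_m=e_m+\langle 2m+1\rangle\sum_{j=m+1}^N\delta_je_j,\qquad u=1+z\sum_{j=0}^N\delta_je_j,\qquad \Phi=u_{m_1}\cdots u_{m_l}\,u.
$$

**Step 1: for each label $a$, the element $G_a=\Phi\,(1-K_aB_a)$ is regular at $z=[a]$.**

First let $a=0$. The $u_m$ are regular at $0$, and $u=1+K_0e_0+zy$, where $y=\sum_{j\ge1}\delta_je_j$ is regular at $0$. So

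$$
u\,(1-K_0e_0)=1+zy-(1+\xi z)\,ye_0
$$

is regular at $0$, as required.

Now let $a\ne0$ and $b=|a|$. A nonzero monomial contains $e_{b-1}$ at most once. Hence $1-K_aB_a$ is the *algebra automorphism* that sends $e_{b-1}$ to $e_{b-1}-\beta_aK_ae_b$ and fixes the other generators. It therefore suffices to check that the image of each factor of $\Phi$ is regular at $[a]$.

In each factor, only the coefficient of $e_b$ can have a pole at $[a]$, and only that coefficient is changed by the automorphism. For $u_m$ with $m\ge b$, it remains constant. For $u_{b-1}$, it becomes

$$
\langle 2b-1\rangle\delta_b-\beta_aK_a=K_a\left(\frac{\langle 2b-1\rangle}{z-[-a]}-\beta_a\right).
$$

For $u_m$ with $m<b-1$ and for $u$, it becomes respectively $\langle 2m+1\rangle$ and $z$ times

$$
\delta_b-\beta_aK_a\delta_{b-1}=K_a\left(\frac{1}{z-[-a]}-\beta_a\delta_{b-1}\right).
$$

Both expressions in large parentheses vanish at $z=[a]$, because (1) gives

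$$
[a]-[-a]=\langle 2a\rangle,\qquad \delta_{b-1}([a])=\frac1{\langle a-b+1\rangle\langle a+b-1\rangle}=\frac1{\langle 2b-1\rangle}.
$$

This cancels the simple pole of $K_a$ and completes Step 1.

**Step 2: partial fractions.** Let $R=(\Phi-\omega)/(1+\xi z)$. When the product $\Phi$ is expanded, each term other than $\omega$ contains at least one $\delta_j$, and at most one extra factor $z$, coming from $u$. So $R$ has poles only at the points $[a]$.

At infinity, $\delta_j=O(z^{-1})$ and $\delta_j/(1+\xi z)=z^{-2}+O(z^{-3})$, where $O(z^{-k})$ means a rational function of degree at most $-k$. Thus all terms of $R$ are $O(z^{-2})$ except those coming from $\omega\cdot z\delta_je_j$, and

$$
R=z^{-1}\,\omega\,(e_0+\dots+e_N)+O(z^{-2}). \tag{5}
$$

Since $B_a^2=0$, the element $\Phi B_a=G_aB_a$ is regular at $[a]$. Let $R_a\in\Lambda$ be its value there, and note that $R_aB_a=0$. We have $\Phi=G_a+K_a\,\Phi B_a$ and $1+\xi[a]\neq0$, so $R$ has at most a simple pole at $[a]$, with residue $R_a$. As $R$ vanishes at infinity, it follows that $R=\sum_aR_a/(z-[a])$. Together with (5), this gives

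$$
\Phi=\omega+\sum_aK_aR_a,\qquad\quad \sum_aR_a=\omega\,(e_0+\dots+e_N). \tag{6}
$$

Apply $B_a$ to the first equation and then put $z=[a]$. We have $R_aB_a=0$, and (1) gives $K_{a'}([a])=-1/[a'-a]$ for $a'\neq a$. Hence

$$
R_a=\omega B_a+\sum_{a'\ne a}\frac{-1}{[a'-a]}\,R_{a'}B_a.
$$

Substitute this equation into itself repeatedly. Long products of the $B$'s vanish, so the process stops, and it shows that $R_a$ is the sum of the terms of $\omega P$ in (3) with $a_s=a$. Thus $\omega P=\sum_aR_a$, and the second equation in (6) finishes the proof. ∎

## 4. Proof of the theorem

Compare weights in Lemma 2. For $1\le k\le n$, the operator $P_k$ is zero if $k$ is even, and is right multiplication by $e_{(k-1)/2}$ if $k$ is odd. By Lemma 1, all $f_\lambda(T_\kappa)$ vanish if $\kappa$ has an even part, and otherwise

$$
\sum_\lambda f_\lambda(T_\kappa)\,E_\lambda=e_{(\kappa_1-1)/2}\cdots e_{(\kappa_r-1)/2}.
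$$

The coefficient of $E_\lambda$ on the right is zero unless $\kappa$ is a rearrangement of $(h_1,\dots,h_d)$. In that case, sorting the factors into decreasing order shows that the coefficient is

$$
\epsilon_\kappa\prod_{i=1}^d g_{(h_i-1)/2}=\epsilon_\kappa C_\lambda,
$$

because $\sum_i(h_i-1)/2=(n-d)/2$. This is the first assertion.

Since $\alpha_{-k}=-\alpha_k$, transposing the matrix of $T_i$ has the same effect as replacing $\sqrt{-1}$ by $-\sqrt{-1}$. The matrix of $\tau$ is symmetric. Taking the transpose of $T_\kappa^{\rm rev}\tau$ therefore gives the second assertion. ∎

## 5. The remaining character values

This section is not needed for the theorem. It shows briefly how the theorem determines the split characters completely.

Let $\#$ be the automorphism of the Hecke algebra with $T_i^\#=\xi-T_i$. The alternating Hecke algebra is its fixed subalgebra. From (2) and the identity $-1/[\rho]-1/[-\rho]=\xi$, we see that $x^\#$ acts on $S(\lambda)$ as $\tau x\tau$.

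Suppose that $n\geq2$ and $2\ne0$ in $\mathbb F$. The two eigenspaces of $\tau$ are then modules for the alternating Hecke algebra, with projections $\frac12(1\pm\tau)$. For even $w$, their characters on the basis element $A_w=\frac12(T_w+T_w^\#)$ are

$$
\chi^{\lambda\pm}(A_w)=\tfrac12\big(\chi^\lambda(T_w)\pm f_\lambda(T_w)\big),
$$

where $\chi^\lambda$ is the ordinary character of $S(\lambda)$.

The following description of $f_\lambda(T_w)$ is obtained in [MN, §6] from the Geck–Pfeiffer theorem on conjugacy classes. The familiar elementary reduction for ordinary traces (compare [R, §5]) is enough.

**Corollary.** *For every $w\in\mathfrak S_n$, we have $f_\lambda(T_w)=p(\xi)\,C_\lambda$ for an integer polynomial $p$ of degree at most $\ell(w)-(n-d)$. In particular, $f_\lambda(T_w)=0$ if $\ell(w)<n-d$.*

*Proof.* Cyclicity of the trace gives $f_\lambda(XY)=f_\lambda(Y^\#X)$. Let $w\in\mathfrak S_m$, and let $U$ be an increasing product of $k$ distinct generators from $T_m,\dots,T_{n-1}$. We claim that $f_\lambda(T_wU)$ is an integer combination of terms $\xi^jf_\lambda(T_\kappa)$, where $T_\kappa$ has at most $\ell(w)+k-j$ factors.

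We use induction on $m$, the case $m=1$ being trivial. If $w\in\mathfrak S_{m-1}$, the induction hypothesis applies directly. Otherwise $T_w=T_xT_{m-1}T_y$ with $x,y\in\mathfrak S_{m-1}$ and $\ell(w)=\ell(x)+\ell(y)+1$. Since $T_y$ commutes with $U$,

$$
f_\lambda(T_wU)=f_\lambda\big(T_y^\#T_x\cdot T_{m-1}U\big).
$$

By the relation $T_i^2=\xi T_i+1$, the element $T_y^\#T_x$ is an integer combination of terms $\xi^jT_v$ with $v\in\mathfrak S_{m-1}$ and $j+\ell(v)\le\ell(x)+\ell(y)$. The claim follows by induction.

Now take $m=n$ and $U=1$. By the theorem, $f_\lambda(T_\kappa)$ is $0$ or $\pm C_\lambda$, and in the latter case $T_\kappa$ has $n-d$ factors. ∎
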